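\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\F{\mathbb F}
\def\cN{\mathcal N}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\m{\mathbf m}
\def\g{\mathfrak g}
\def\fu{\mathfrak u}
\def\fp{\mathfrak p}
\def\ev{\mathrm{ev}}
\def\od{\mathrm{od}}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\SPar}{SPar}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Polygons and parabolic Higgs bundles of any rank]{Pseudo-Hermitian polygons and parabolic Higgs bundles of arbitrary rank on $\C\P^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

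\begin{abstract}
We study the fixed locus of $(E,\Phi)\mapsto(E,-\Phi)$ on moduli spaces of parabolic Higgs bundles over $\C\P^1$ with generic weights. For a trivial underlying bundle of rank two, Biswas, Florentino, Godinho and Mandini counted its components and showed that exactly one is compact. We prove that there is exactly one compact component in every rank, with or without the triviality assumption, as soon as four of the flags are complete. With three marked points and complete flags this fails in every rank greater than two. For a trivial bundle with arbitrary flags, we give a formula for the numbers of compact and non-compact components, which do not depend on the weights, and we identify the fixed locus with a union of spaces of polygons in $\mathfrak u(a,b)$.
\end{abstract}

\maketitle

\section{Introduction}

A parabolic Higgs bundle on $\C\P^1$ consists of a vector bundle $E$, weighted flags in its fibers over $n\geq3$ marked points, and a logarithmic Higgs field $\Phi$ whose residues lower the flags. In parabolic degree zero, the stable ones correspond to irreducible representations of the fundamental group of the punctured sphere \cite{Si}. The fixed points of the involution
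$$\sigma:(E,\Phi)\longmapsto(E,-\Phi),$$
which goes back to Hitchin \cite{Hi}, then correspond to representations into the groups ${\rm U}(a,b)$.

Fix a rank $r\geq2$, a degree $d$, flag multiplicities $\m$ and generic weights $\beta$. Let $\cN(\beta)$ be the moduli space of stable parabolic Higgs bundles with these invariants, and let $2\delta$ be its complex dimension. When $d=0$ and the weights are small, let $\cH(\beta)\subset\cN(\beta)$ be the open set where $E$ is holomorphically trivial. This is a hyperpolygon space \cite{GM,FR,RS,Ya}, and every hyperpolygon space with generic parameters arises in this way after rescaling them. (Precise definitions are in Section~\ref{sec:spaces}.)

For $r=2$, Biswas, Florentino, Godinho and Mandini \cite{BFGM} proved that $\cH(\beta)^\sigma$ has one compact component and $2^{n-1}-(n+1)$ non-compact ones, whatever the weights. They also identified these components with spaces of polygons in Euclidean or Minkowski $3$-space. The corresponding compact components of rank two character varieties were studied in \cite{BG,DT,Mo}.

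In higher rank, the component count of Garc\'ia-Prada, Logares and Mu\~noz \cite{GLM} excludes genus zero. On the sphere, Tholozan and Toulisse \cite{TT} constructed compact components for ${\rm SU}(a,b)$ and suitable weights, and Wu \cite{Wu} showed that local systems of minimal energy form compact components. These are existence results. Our main theorem, proved in Section~\ref{sec:compact}, concerns uniqueness.

\begin{theorem}\label{thm:compact}
Let $X$ be either $\cN(\beta)$ or $\cH(\beta)$.
\begin{enumerate}
\item[(i)] If at least four of the flags are complete, then $X^\sigma$ has exactly one compact connected component. It is fixed pointwise by the action $(E,\Phi)\mapsto(E,t\Phi)$ of $\C^*$.
\item[(ii)] If $n=3$, $r\geq3$ and the flags are complete, then $X^\sigma$ has at least two compact connected components.
\end{enumerate}
\end{theorem}

Thus the number of points required does not grow with the rank, and it cannot be lowered. The count of all components is the subject of Section~\ref{sec:count}.

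\begin{theorem}\label{thm:count}
\mbox{}
\begin{enumerate}
\item[(i)] For arbitrary flags, $\cH(\beta)^\sigma$ has no odd rational cohomology and
$$\sum_k b_{2k}\big(\cH(\beta)^\sigma\big)\,q^{\delta-k}\,=\,P_\m(q),$$
where $P_\m$ is the finite sum \eqref{eq:P}, which does not involve $\beta$. The number of components is the coefficient of $q^\delta$ in $P_\m$, and the number of compact components is $P_\m(0)$.
\item[(ii)] If at least one flag is complete, the Betti numbers of $\cN(\beta)^\sigma$ do not depend on $\beta$ or $d$. In particular, neither do the numbers of compact and non-compact components.
\end{enumerate}
\end{theorem}

For $r=2$ this recovers the count in \cite{BFGM}. For $r=3$ and complete flags, $\cH(\beta)^\sigma$ has $3^n-2(n^2+n+1)$ non-compact components; it has three compact components if $n=3$ and one if $n\geq4$ (see Section~\ref{sec:ex}).

\begin{rem}
\mbox{}
\begin{itemize}
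\item It is essential to take all signatures $(a,b)$ together. The individual pieces of the fixed locus do depend on the weights; see \cite{BFGM,Lo}.
\item We do not list the flag types with fewer than four complete flags for which the compact component is unique. For $\cH(\beta)$, any given case is decided by $P_\m(0)$.
\end{itemize}
\end{rem}

Theorem~\ref{thm:compact} has the following consequence for representations.

\begin{corollary}\label{cor:rep}
Let $C_1,\dots,C_n\subset{\rm GL}(r,\C)$ be conjugacy classes of unitary matrices whose determinants have product one. Assume that, for $0<r'<r$, no choice of $r'$ eigenvalues from each class has product one, and that at least four classes have simple eigenvalues. In the character variety of the $n$-punctured sphere with these local monodromies, the locus of representations preserving a nondegenerate Hermitian form, of any signature, has exactly one compact component. Its points underlie complex variations of Hodge structure.
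\end{corollary}

A fixed point of $\sigma$ carries a $\Z/2\Z$-grading, and the graded dimensions $v$ of its flags divide $\cH(\beta)^\sigma$ into open and closed subsets $Z_v$. In Section~\ref{sec:pol} we attach to $v$ and $\beta$ a signature $(a,b)$ and $n$ elliptic adjoint orbits in $\mathfrak u(a,b)$, and we extend the polygon description of \cite{BFGM}.

\begin{theorem}\label{thm:pol}
The manifold $Z_v$ is diffeomorphic to the moduli space of closed polygons in $\mathfrak u(a,b)$ with sides in these orbits.
\end{theorem}

\section{The moduli spaces and their involution}\label{sec:spaces}

Let $\Sigma=\C\P^1$, with canonical bundle $K$, and let $D=x_1+\dots+x_n$. A parabolic structure on a bundle $E$ of rank $r$ and degree $d$ consists of flags and weights
$$0=F_{i0}\subset F_{i1}\subset\dots\subset F_{i\ell_i}=E_{x_i},\qquad 1>\beta_{i1}>\dots>\beta_{i\ell_i}\geq0.$$
We put $m_{ij}=\dim F_{ij}/F_{i,j-1}$. The slope is $\mu(E)=(d+\sum m_{ij}\beta_{ij})/r$. Subbundles and quotients receive the induced flags, with the same indices, so some of their multiplicities may vanish. A \emph{subtype} is a pair $(d',\m')$ with $d'\in\Z$ and $0\leq m'_{ij}\leq m_{ij}$, such that $r'=\sum_jm'_{ij}$ is independent of $i$ and $0<r'<r$. The weights are \emph{generic} if no subtype has slope $\mu(E)$.

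A map \emph{preserves} the flags if it sends each $F_{ij}$ into $F_{ij}$, and \emph{lowers} them if it sends each $F_{ij}$ into $F_{i,j-1}$. The sheaves of such maps from $A$ to $B$ are denoted by $\Par(A,B)$ and $\SPar(A,B)$ respectively. The trace gives
\begin{equation}\label{eq:dual}
\Par(A,B)^*\,=\,\SPar(B,A)(D).
\end{equation}
A Higgs field is a section $\Phi$ of $\SPar(E,E)\otimes K(D)$, and stability is tested on $\Phi$-invariant subbundles.

We use the following standard facts \cite{Y1,Y2,Th}. For parabolic Higgs bundles $A,B$, the hypercohomology groups $\mathbb H^0(A,B)$ and $\mathbb H^1(A,B)$ of the complex
$$\Par(A,B)\longrightarrow\SPar(A,B)\otimes K(D),\qquad f\longmapsto f\Phi_A-\Phi_Bf,$$
classify morphisms and extensions, and $\mathbb H^k(A,B)$ is dual to $\mathbb H^{2-k}(B,A)$. The space $\cN(\beta)$ is smooth and quasi-projective of dimension $2\delta$, where
$$\delta=1-r^2+\sum_i\sum_{j<k}m_{ij}m_{ik}.$$
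The Hitchin map, which takes the characteristic polynomial of $\Phi$, is proper. The tangent space $T=\mathbb H^1(E,E)$ lies in an exact sequence
\begin{multline}\label{eq:tangent}
H^0(\Par(E,E))\xrightarrow{[\,\cdot\,,\Phi]}H^0(\SPar(E,E)\otimes K(D))\\
\xrightarrow{\ \iota\ }T\xrightarrow{\ \pi\ }H^1(\Par(E,E)).
\end{multline}
Duality defines a symplectic form $\omega$, and $\omega(\iota\eta,\tau)$ is the Serre pairing of $\eta$ with $\pi\tau$. If some $m_{ij}$ equals one, there is a universal family.

\subsection{Trivial bundles}
Whenever we write $\cH(\beta)$, we assume that $d=0$ and that the weights are \emph{small}, meaning $\sum_i\beta_{i1}<1/r$. Subbundles of negative degree then cannot destabilize. Consequently, $\cH(\beta)$ is the quotient by ${\rm PGL}(r,\C)$ of the space of \emph{tuples}
\begin{equation}\label{eq:tuple}
(F_{i\bullet},\xi_i)_{1\leq i\leq n}\ \text{ on }\C^r,\qquad \xi_i\text{ lowers }F_{i\bullet},\qquad\sum_i\xi_i=0,
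\end{equation}
that are stable with respect to the subspaces invariant under all the residues $\xi_i$. This condition is unchanged by rescaling the weights or translating them at a marked point. As a geometric invariant theory quotient, $\cH(\beta)$ is projective over the affine quotient $\mathfrak{gl}(r,\C)^n/\!/{\rm GL}(r,\C)$. Note also that genericity with $d=0$ forces $\gcd(m_{ij})=1$.

\subsection{Fixed points}
If $(E,\Phi)$ is fixed by $\sigma$, an isomorphism with $(E,-\Phi)$ is unique up to a scalar and can be normalized to have square one. So the fixed points are the stable Higgs bundles admitting a \emph{grading}: a parabolic splitting $E=E^+\oplus E^-$ for which $\Phi$ is odd. The grading is unique up to exchanging the summands. If a flag is complete, we normalize it by requiring the first line of that flag to be even; this grades the universal family over the fixed locus.

For a variety $Y$, let
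$$\mathsf e(Y)=\sum_{k,l}(-1)^k\dim{\rm Gr}^W_lH^k_c(Y;\mathbb Q)\,q^{l/2}$$
be its weight polynomial. It is additive for stratifications and multiplicative for Zariski locally trivial fibrations.

\begin{lemma}\label{lem:basic}
Let $X$ be $\cN(\beta)$ or $\cH(\beta)$.
\begin{enumerate}
\item[(i)] $X^\sigma$ is a Lagrangian submanifold of $X$, and
$$\mathsf e(X^\sigma)=\sum_k(-1)^kb_k(X^\sigma)q^{\delta-k/2}.$$
The coefficient of $q^\delta$ counts the components of $X^\sigma$, and the constant term counts the compact ones.
\item[(ii)] If $X\neq\emptyset$, then $X^\sigma$ has a compact component fixed pointwise by $\C^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\omega$ has weight one for the $\C^*$-action. Hence $\sigma^*\omega=-\omega$, and both eigenspaces of $\sigma$ at a fixed point are Lagrangian. The proper maps recalled above show that $X^{\C^*}$ is compact and that every orbit has a limit as $t\to0$. The same is true of $X^\sigma$, and a smooth quasi-projective variety with these two properties has pure cohomology \cite[Section 1.3]{HR2}. Now (i) follows from Poincar\'e duality.

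For (ii) (compare \cite{Wu}), take a component $Z$ of $X^{\C^*}$ whose attracting set is open. There are no negative tangent weights along $Z$. Since $\omega$ pairs the weights $k$ and $1-k$, only $0$ and $1$ occur. Therefore $Z$ is open in $X^\sigma$.
\end{proof}

\section{Counting the components}\label{sec:count}

\subsection{A formula for trivial bundles}
A \emph{graded type} is a collection $v=(v_{ij}^\pm)$ of non-negative integers such that $r^\pm(v)=\sum_jv^\pm_{ij}$ does not depend on $i$. It records the dimensions of the even and odd parts of $F_{ij}/F_{i,j-1}$. Put $r(v)=r^+(v)+r^-(v)$ and $|v|=(v_{ij}^++v_{ij}^-)$, and let $\bar v$ be obtained by exchanging the signs. Define
\begin{align*}
\langle v,w\rangle&=\sum_i\sum_{\epsilon=\pm}\Big(\sum_{j>k}v^\epsilon_{ij}w^\epsilon_{ik}+\sum_{j<k}v^\epsilon_{ij}w^{-\epsilon}_{ik}\Big)-r(v)r(w),\\
\nu(v)&=\sum_i\sum_{j\neq k}v^+_{ij}v^-_{ik}-2r^+(v)r^-(v).
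\end{align*}
Directly from these definitions,
\begin{gather}
\langle v,w\rangle=\langle\bar v,\bar w\rangle=\langle w,\bar v\rangle,\label{eq:sym}\\
\nu(v+w)=\nu(v)+\nu(w)+\langle v,w\rangle\quad\text{if }w=\bar w.\label{eq:nu}
\end{gather}

Odd nilpotent endomorphisms of a graded vector space over $\F_q$ are classified by signed Young diagrams $\Lambda$. Let $a_\Lambda(q)$ be the number of even automorphisms commuting with such an endomorphism, and let $f_{\Lambda,v_i}(q)$ be the number of graded flags of type $v_i=(v_{ij}^\pm)_j$ that it preserves. Both are polynomials in $q$; the second is a sum of products of Hall polynomials of the cyclic quiver with two vertices \cite{Gu}. Set
$$z_v=q^{\nu(v)}\sum_\Lambda\frac{1}{a_\Lambda(q)}\prod_{i=1}^nf_{\Lambda,v_i}(q),$$
where $\Lambda$ runs over the diagrams of signature $(r^+(v),r^-(v))$, and
\begin{equation}\label{eq:P}
P_\m(q)=\frac{q-1}{2}\sum_{s=1}^r\frac{(-1)^{s-1}}{s}\sum_{\substack{v^1,\dots,v^s\neq0\\|v^1+\dots+v^s|=\m}}q^{\sum_{k<l}\langle v^k,v^l\rangle}\,z_{v^1}\cdots z_{v^s}.
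\end{equation}

We will count points using Harder--Narasimhan filtrations and logarithms, as in \cite{Re,Jo,MS}, together with a duality argument as in \cite{CBV,HLR}. The algebra that appears is not commutative, but \eqref{eq:sym} provides a trace on a suitable subalgebra, and this is what removes the weights.

Let $q$ be odd. We consider \emph{graded tuples} over $\F_q$, that is, tuples as in \eqref{eq:tuple} on a graded vector space, with graded flags and odd $\xi_i$. A morphism of tuples is a linear map preserving the flags and commuting with the $\xi_i$.

\begin{lemma}\label{lem:ext}
Let $A,B$ be graded tuples of types $v,w$, with no nonzero odd morphism $A\to B$. The number of graded tuples on the space $A\oplus B$ that have $A$ as a subtuple with quotient $B$ is $q^{\langle v,w\rangle}|\Hom(B,A)^\ev|$.
\end{lemma}

\begin{proof}
Let $H=\Hom(B,A)$ be the space of linear maps. Let $N_i\subset H^\od$ consist of the maps lowering the $i$-th flags, and let $R_i\subset H^\ev$ be a complement to the maps preserving them. A graded flag inducing the given ones is the image of the direct sum flag under $1+h_i$, for a unique $h_i\in R_i$. The possible off-diagonal blocks of $\xi_i$ are then $\eta_i+h_i\xi_i^B-\xi_i^Ah_i$, with $\eta_i\in N_i$. So we are counting the kernel of
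$$\bigoplus_i(R_i\oplus N_i)\longrightarrow H^\od,\qquad(h_i,\eta_i)_i\longmapsto\sum_i(\eta_i+h_i\xi_i^B-\xi_i^Ah_i).$$
If $h$ preserves the $i$-th flags, then $h\xi_i^B-\xi_i^Ah$ lowers them. Hence the image does not change if $R_i$ is replaced by $H^\ev$. Its annihilator under the trace is therefore the space of odd morphisms $A\to B$, and the map is onto. Finally, its source has dimension $\langle v,w\rangle+\dim H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}{\rm(i)}]
Let $c_v$ be the number of isomorphism classes of graded tuples of type $v$, each weighted by the inverse order of its group of even automorphisms. Define $c_v^{\rm ss}$ in the same way for semistable tuples. We work in the $\mathbb Q$-algebra with basis $t^v$, $|v|\leq\m$, and product
$$t^vt^w=q^{\langle v,w\rangle}t^{v+w},$$
read as zero unless $|v+w|\leq\m$.

The Harder--Narasimhan filtration of a tuple is unique, so it is graded and compatible with field extensions. There is no nonzero morphism from its first step to the quotient by that step. Lemma~\ref{lem:ext} and induction give
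\begin{equation}\label{eq:HN}
\sum_vc_vt^v=\prod_\mu\Big(1+\sum_{\mu(v)=\mu}c_v^{\rm ss}t^v\Big),
\end{equation}
with slopes decreasing from left to right. Here the factor $|\Hom(B,A)^\ev|$ cancels against the unipotent radical of the stabilizer of $A$.

By \eqref{eq:sym}, the map $t^v\mapsto t^{\bar v}$ is an automorphism, and the functional
$$\Tr\Big(\sum_v u_vt^v\Big)=\sum_{|v|=\m}u_v$$
satisfies $\Tr(fg)=\Tr(gf)$ on its invariant subalgebra. By the Baker--Campbell--Hausdorff formula, $\Tr\log$ turns products of invariant elements with constant term one into sums. All factors in \eqref{eq:HN} are invariant. By genericity, $\m$ is not a sum of two or more subtypes of equal slope. We obtain
\begin{equation}\label{eq:log}
\sum_{|v|=\m}c_v^{\rm ss}=\Tr\log\sum_vc_vt^v.
\end{equation}

To compute $c_v$, fix the flags and let $N_i'$ be the space of odd endomorphisms lowering the $i$-th one. The annihilator of $\sum_iN_i'$ among the odd endomorphisms is the space $N$ of those preserving all the flags. So the equation $\sum\xi_i=0$ has $q^{\nu(v)}|N|$ solutions. Thus $q^{-\nu(v)}c_v$ is the weighted count of graded spaces with flags and an odd endomorphism $y$ preserving them.

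Such an object splits canonically into a part where $y$ is nilpotent and a part where $y$ is invertible. The type $w$ of the second part satisfies $w=\bar w$. By \eqref{eq:nu},
$$\sum_vc_vt^v=\Big(\sum_vz_vt^v\Big)\Big(\sum_{w=\bar w}z'_wt^w\Big)$$
for some numbers $z_w'$ with $z'_0=1$. Since not all $m_{ij}$ are even, $\Tr\log$ vanishes on the second factor. So \eqref{eq:log} equals $2P_\m(q)/(q-1)$.

Let $Y$ be the scheme over $\Z[1/2]$ of semistable tuples of multiplicities $\m$ on a fixed space of dimension $r$, together with a grading. We have shown that
$$|Y(\F_q)|=2\,|{\rm PGL}(r,\F_q)|\,P_\m(q).$$
This rational function of $q$ takes integer values at all odd prime powers, so it is a polynomial. By Katz's theorem \cite[Appendix]{HR1}, a polynomial point count equals $\mathsf e(Y_\C)$. Over each component of $\cH(\beta)^\sigma$, the variety $Y_\C$ is a disjoint union of two principal ${\rm PGL}(r,\C)$-bundles, of types $v\neq\bar v$. They are Zariski locally trivial, because $\gcd(m_{ij})=1$ allows the tautological vector bundle to descend after a twist. Hence $\mathsf e(\cH(\beta)^\sigma)=P_\m(q)$, and Lemma~\ref{lem:basic} completes the proof.
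\end{proof}

\subsection{Changing the weights}
For the whole moduli space we use Thaddeus's description of wall-crossing \cite[Section 5]{Th}. He assumes that all flags are complete, so we recall the argument to see that one is enough.

\begin{proof}[Proof of Theorem \ref{thm:count}{\rm(ii)}]
Let the flag at $x_1$ be complete. The wall of a subtype is the hyperplane
$$r\Big(d'+\sum m'_{ij}\beta_{ij}\Big)-r'\Big(d+\sum m_{ij}\beta_{ij}\Big)=0.$$
The coefficients of the $\beta_{1j}$ take exactly two values, $r-r'$ and $-r'$, which differ by $r$. So two such equations can be proportional only with factor $\pm1$, and each wall comes from exactly one pair of complementary subtypes.

It suffices to compare weights $\beta^\pm$ on the two sides of a point $\beta^0$ lying on a single wall. Let $\cN'$ and $\cN''$ be the moduli spaces of the two subtypes at $\beta^0$, the first having the smaller slope at $\beta^+$. The weights $\beta^0$ are generic for both subtypes. The $\beta^0$-stable Higgs bundles form a common open subset of $\cN(\beta^\pm)$. Its complement in $\cN(\beta^+)$ consists of the non-split extensions
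$$0\longrightarrow A\longrightarrow E\longrightarrow B\longrightarrow0,\qquad(A,B)\in\cN'\times\cN''.$$
Indeed, the points of the complement are strictly $\beta^0$-semistable and so have this form. Conversely, a subobject destabilizing such an extension at $\beta^+$ would be stable of the same type as $B$, and would split it. The complement in $\cN(\beta^-)$ is obtained by exchanging $A$ and $B$.

There are no nonzero morphisms between $A$ and $B$. Hence $\mathbb H^1(B,A)$ and $\mathbb H^1(A,B)$ form dual vector bundles $U$ and $U^*$ on $\cN'\times\cN''$. The universal extensions give bijective morphisms from $\P(U)$ and $\P(U^*)$ onto the two complements.

The fixed points in these projective bundles lie over $(\cN')^\sigma\times(\cN'')^\sigma$. There the gradings of $A$ and $B$ lift $\sigma$ to a linear involution of $U$. Its eigenbundle $U^+$ is computed by the subcomplex $\Par^\ev\to\SPar^\od\otimes K(D)$, and $U^-$ by the subcomplex with the opposite parities. By Serre duality, the corresponding eigenbundles of $U^*$ are $(U^-)^*$ and $(U^+)^*$. So the two fixed loci are
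$$\P(U^+)\sqcup\P(U^-)\qquad\text{and}\qquad\P((U^-)^*)\sqcup\P((U^+)^*).$$
They have the same weight polynomial, and Lemma~\ref{lem:basic} gives the independence of $\beta$.

Finally, replace $E$ by the sheaf of sections whose value at $x_1$ lies in $F_{1,r-1}$, with weights $(\beta_{1r}+1,\beta_{11},\dots,\beta_{1,r-1})$ translated into $[0,1)$. This Hecke modification is a $\C^*$-equivariant isomorphism onto a moduli space of degree $d-1$, which gives the independence of $d$.
\end{proof}

\section{Compact components}\label{sec:compact}

We will show that a general point of a compact component with nontrivial grading has an invariant subbundle which destabilizes it for equally spaced weights. Theorem~\ref{thm:count} then carries the conclusion to all weights.

We begin with a graded version of Gerstenhaber's theorem on spaces of nilpotent matrices \cite{Ge}. The use of trace orthogonality is as in \cite{MOR}.

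\begin{lemma}\label{lem:nil}
Let $V=V^+\oplus V^-$ be a vector space over a field of characteristic zero. Let $M^\pm\subset\Hom(V^\mp,V^\pm)$ be the annihilators of each other under the trace, and suppose that all elements of $M=M^+\oplus M^-$ are nilpotent. Put $V_0=V$ and $V_{a+1}=MV_a$. Then $V_a=0$ for large $a$, and the space $\fu$ of endomorphisms sending each $V_a$ into $V_{a+1}$ satisfies
$$\fu^\od=M,\qquad\fu^\ev=\operatorname{span}\{fg\mid f,g\in M\}.$$
\end{lemma}

\begin{proof}
For $f\in M^+$ and $g\in M^-$ we have $2\tr(fgfg)=\tr\big((f+g)^4\big)=0$. Polarizing in $g$ shows that $fgf$ annihilates $M^-$, so $fgf\in M^+$. Polarizing now in $f$, we find
$$[[f,g],f']=fgf'+f'gf\in M^+\qquad(f'\in M^+).$$
The same holds with the signs exchanged. So $M\oplus[M,M]$ is a Lie algebra. The trace form vanishes on it, by parity, invariance and its vanishing on $M$. By Cartan's criterion and Lie's theorem, this algebra is triangularizable over the algebraic closure. The elements of $M$ become strictly triangular, so $V_a=0$ for large $a$.

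Refine $V_\bullet$ to a graded complete flag. The odd endomorphisms lowering this flag contain $M$ and form a space of dimension $\dim V^+\dim V^-=\dim M$. So they are exactly $M$. Grouping consecutive steps of equal parity, we may write $V=\bigoplus_aW_a$ with nonzero homogeneous $W_a$ of alternating parity, and
$$M=\bigoplus_{b-a>0\text{ odd}}\Hom(W_a,W_b).$$
Then $V_a=\bigoplus_{b\geq a}W_b$ and $\fu^\od=M$. For $b-a>0$ even, $\Hom(W_a,W_b)$ is spanned by the maps factoring through $W_{a+1}$. This gives the last assertion.
\end{proof}

\subsection{Four complete flags}
Suppose that the flags over $D_0=x_1+\dots+x_4$ are complete. We write $\Par_0$ for the sheaves of maps required to preserve only these four flags. For a vector bundle $V$ on $\Sigma$, the notation $V\geq k$ means that all its line bundle summands have degree at least $k$. This property passes to the target of any generically surjective map, and $V\geq-1$ if and only if $H^1(V)=0$.

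\begin{proposition}\label{prop:sub}
Let $Z$ be a compact component of $\cN(\beta)^\sigma$ on which $E^+$ and $E^-$ are both nonzero. Then a general $(E,\Phi)\in Z$ has a proper nonzero $\Phi$-invariant subbundle $G$ with $H^1(\Par_0(E/G,G))=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: a filtration.} Let $\g=\Par_0(E,E)$ and $\fp^\pm=\Par_0(E^\mp,E^\pm)$, so that $\g^\od=\fp^+\oplus\fp^-$. An odd map preserving a graded complete flag lowers it. Hence \eqref{eq:dual} gives $(\fp^+)^*=\fp^-(4)$, and every section $\Psi$ of $\g^\od\otimes K(D_0)=\g^\od(2)$ is an odd Higgs field on $E$.

The Hitchin map is constant on $Z$, and its value is zero since $Z$ is $\C^*$-invariant. For small $t$ the pair $(E,\Phi+t\Psi)$ is stable and lies in $Z$. So $\Phi+t\Psi$ is nilpotent for small $t$, and hence for all $t$. It follows that $\Psi$ is nilpotent and $\tr(\Phi\Psi)=0$.

Let $M^\pm\subset\fp^\pm$ be the sum of the summands of degree at least $-2$, and put $M=M^+\oplus M^-$. The sections $\Psi$ generate $M(2)$. So the fibers of $M$ consist of nilpotent endomorphisms, and in particular $M^+$ annihilates $M^-$. A summand $\cO(k)$ of $\fp^+$ is paired with a summand $\cO(-4-k)$ of $\fp^-$. The annihilator of $M^-$ is thus the sum of the summands of $\fp^+$ of degree at least $-1$, which is contained in $M^+$. We conclude that $M^\pm$ are the annihilators of each other and, by symmetry, that
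\begin{equation}\label{eq:M}
M\geq-1.
\end{equation}
Moreover, $\Phi$ annihilates $M$, so it takes values in $M$ at the generic point of $\Sigma$.

Lemma~\ref{lem:nil}, applied over the function field of $\Sigma$, gives graded $\Phi$-invariant subbundles
$$E=G_0\supsetneq G_1\supsetneq\dots\supsetneq G_{\ell+1}=0,$$
with $\ell\geq1$ since $M\neq0$. Let $\fu\subset\mathfrak q\subset\g$ be the subbundles of maps lowering and preserving $G_\bullet$, respectively. Then $\fu^\od=M$, and the product $M\otimes M\to\fu^\ev$ is generically surjective. By \eqref{eq:M}, we have $\fu^\ev\geq-2$.

\smallskip
\emph{Step 2: $H^1(\fu)=0$ at a general point.} On a dense open subset of $Z$ the splitting types of $\fp^\pm$ are constant, so the bundles $M$ form a family. After shrinking this subset, the $G_a$ form families of subbundles whose intersections with the flags have constant dimension. Take $(E,\Phi)$ in this open set. Locally, the family has frames adapted both to $G_\bullet$ and to the flags. Hence, for every $\tau$ tangent to $Z$, the image of $\pi\tau$ in $H^1(\g)$ comes from $H^1(\mathfrak q)$.

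Let $\eta\in H^0(\fu^\ev\otimes K(D_0))$. Its residues are nilpotent and preserve complete flags, so they lower them, and $\iota\eta\in T$ is defined. Since $\tr(\fu\,\mathfrak q)=0$, the vector $\iota\eta$ is $\omega$-orthogonal to $Z$. As $Z$ is Lagrangian, $\iota\eta$ is tangent to $Z$. On the other hand, the grading identifies $(E,-\Phi-t\eta)$ with $(E,\Phi-t\eta)$, so $\sigma$ sends $\iota\eta$ to its negative. Therefore $\iota\eta=0$.

By \eqref{eq:tangent}, $\eta=[y,\Phi]$ for some $y\in H^0(\g)$. We may take $y$ odd, and then $y\in H^0(M)$. The sections $\eta$ generate $\fu^\ev(2)$, because $\fu^\ev\geq-2$. Thus the bracket
$$H^0(M)\otimes M\longrightarrow\fu^\ev$$
is generically surjective, and $\fu^\ev\geq-1$. Together with \eqref{eq:M}, this gives $H^1(\fu)=0$.

\smallskip
\emph{Step 3: the successive quotients.} Put $Q_a=G_a/G_{a+1}$. We show by induction on $b-a$ that
\begin{equation}\label{eq:van}
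H^1(\Par_0(Q_a,Q_b))=0\qquad\text{for }a<b.
\end{equation}
Let $E'=G_a/G_{b+1}$, and let $\fu'\subset\Par_0(E',E')$ consist of the maps lowering the induced filtration. The natural map $\fu\to\fu'$ is generically surjective, so $H^1(\fu')=0$. This proves \eqref{eq:van} if $b=a+1$.

Otherwise, let $N=G_{a+1}/G_b$. By induction, $H^1(\Par_0(N,Q_b))$ and $H^1(\Par_0(Q_a,N))$ vanish. So the extensions $G_{a+1}/G_{b+1}$ and $G_a/G_b$ split, compatibly with the four flags. The splittings give maps $s:N\to E'$ and $\rho:E'\to N$ with $\rho s=1$. The projector $p=1-s\rho$ induces zero on $N$ and the identity on $Q_a$ and $Q_b$. Hence $u\mapsto pup$ retracts $\fu'$ onto its subbundle $\Par_0(Q_a,Q_b)$. This proves \eqref{eq:van}.

We can now take $G=G_1$, since $\Par_0(Q_0,G_1)$ is filtered by the bundles $\Par_0(Q_0,Q_b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}{\rm(i)}]
Put $\beta^0_{ij}=(r-j)/r$ for $i\leq4$, and $\beta^0_{ij}=0$ for $i>4$. Let $G\subset E$ be a subbundle of rank $r'>0$ and corank $r''>0$, and let $I_i\subset\{1,\dots,r\}$ be the set of indices at which its flag over $x_i$ jumps. Writing $\mu^0$ for the slope defined by $\beta^0$, and braces for fractional parts, we have
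$$r'r''\big(\mu^0(G)-\mu^0(E/G)\big)=\deg\Par_0(E/G,G)+\sum_{i=1}^4\sum_{j\in I_i,\,k\notin I_i}\Big\{\frac{k-j}r\Big\}.$$
Indeed, each pair with $j>k$ imposes one condition on $\Par_0(E/G,G)$. Summing first over all $k$ and then removing those in $I_i$, we see that each inner sum equals
$$\frac{r'(r-1)}2-\frac{r'(r'-1)}2=\frac{r'r''}2.$$
If $H^1(\Par_0(E/G,G))=0$, the degree of this bundle is at least $-r'r''$. So $\mu^0(G)-\mu^0(E/G)\geq1$.

Choose generic weights with $|\beta_{ij}-\beta^0_{ij}|<1/(2n)$. For these weights the subbundle in Proposition~\ref{prop:sub} would be destabilizing. Hence every compact component of $\cN(\beta)^\sigma$ has trivial grading, and so has $\Phi=0$. The moduli space of stable parabolic bundles is connected or empty. Thus there is at most one compact component, and by Theorem~\ref{thm:count}(ii) this holds for all generic weights. It also holds for $\cH(\beta)^\sigma$, which is open in $\cN(\beta)^\sigma$.

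By Lemma~\ref{lem:basic}(ii), it remains to see that $X\neq\emptyset$. Let $J$ be a nilpotent Jordan block of size $r$. Take $\xi_1=-\xi_2=J$ and $\xi_3=-\xi_4=J^t$, with their invariant flags, and $\xi_i=0$ for $i>4$. This tuple has no proper nonzero invariant subspace, so $\cH(\beta)\neq\emptyset$. Theorem~\ref{thm:count}(ii) then shows that every $\cN(\beta)$ is nonempty.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rep}]
The hypotheses provide generic weights of parabolic degree zero, with four complete flags. The non-abelian Hodge correspondence \cite{Si,BB} is a homeomorphism from $\cN(\beta)$ to the character variety, under which the $\C^*$-fixed points are the variations of Hodge structure. It turns $\sigma$ into the map sending a representation to its conjugate dual. An irreducible representation is fixed by this map exactly when it preserves a nondegenerate Hermitian form.
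\end{proof}

\subsection{Three marked points}

\begin{proof}[Proof of Theorem \ref{thm:compact}{\rm(ii)}]
By Theorem~\ref{thm:count} and Lemma~\ref{lem:basic}(ii), it is enough to find, for one choice of weights, a compact component of $\cH(\beta)^\sigma$ on which $\C^*$ acts nontrivially.

On $W=\C^{r-1}$ take three general Hermitian matrices with sum zero. They have simple eigenvalues and no common proper nonzero invariant subspace. Their eigenflags, weighted by the eigenvalues in decreasing order, form a stable triple of slope zero. Let $W$ be even, and add an odd line $L$. Insert $L$ in the last position of the first flag, in the second position of the second flag, and in the first position of the third. The three weights of $L$ can be chosen compatibly with these positions and with sum zero, since the first may be arbitrarily negative and the third arbitrarily positive.

For any graded tuple of this type, put $F=F_{21}\subset W$. The residue $\xi_1$ vanishes on $W$, and $\xi_3$ vanishes on $L$. Therefore
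\begin{equation}\label{eq:three}
(\xi_1,\xi_2,\xi_3)=(-f,\,f+g,\,-g),\qquad f:L\to F,\quad g:W/F\to L.
\end{equation}
Take the flags above and $f,g\neq0$, which is possible since $r\geq3$. Neither $L$ nor $W$ is invariant. So a proper nonzero graded invariant subspace meets $W$ in a proper nonzero subspace, and has negative slope. Perturb the weights to make them generic, then translate and rescale to make them small. The tuple is stable, because a maximal destabilizing subspace would be graded.

Let $Z$ be its component in $\cH(\beta)^\sigma$. By \eqref{eq:three}, the residues at every point of $Z$ lower the filtration $F\subset F\oplus L\subset W\oplus L$. So $Z$ lies over the origin of the affine quotient and is compact. An isomorphism from our tuple to the one with residues $t\xi_i$ preserves $W$ and $L$, by uniqueness of the grading. It is scalar on $W$, by stability of the three flags. It therefore multiplies $f$ and $g$ by inverse scalars, and $t^2=1$. Hence $\C^*$ acts nontrivially on $Z$.
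\end{proof}

\section{Polygons in $\mathfrak u(a,b)$}\label{sec:pol}

For $|v|=\m$, let $Z_v=Z_{\bar v}$ be the locus in $\cH(\beta)^\sigma$ admitting a grading of type $v$. Put $\alpha_{ij}=\beta_{ij}-\mu(E)/n$, so that $\sum m_{ij}\alpha_{ij}=0$. Let $h$ be a Hermitian form on $\C^r$ of signature $(a,b)=(r^+(v),r^-(v))$. Let $O_i$ be the set of diagonalizable $h$-self-adjoint endomorphisms whose $\alpha_{ij}$-eigenspace has signature $(v^+_{ij},v^-_{ij})$ for every $j$. Multiplication by $\sqrt{-1}$ makes $O_i$ an elliptic adjoint orbit in $\mathfrak u(a,b)$. The polygon space in Theorem~\ref{thm:pol} is
$${\rm Pol}_v(\alpha)=\Big\{(u_i)\in O_1\times\dots\times O_n\ \Big|\ \sum_iu_i=0\Big\}\Big/{\rm U}(h).$$
For $(a,b)=(1,1)$, removing the traces turns the $O_i$ into future and past pseudospheres in Minkowski $3$-space.

\begin{proof}[Proof of Theorem \ref{thm:pol}]
We use the description of $\cH(\beta)$ as a hyper-K\"ahler quotient; see \cite{Ya}. Take Hermitian spaces $V_{ij}$ of dimension $m_{i1}+\dots+m_{ij}$, with all $V_{i\ell_i}$ equal to one central space $\C^r$. For maps $\phi_{ij}:V_{ij}\to V_{i,j+1}$ and maps $\psi_{ij}$ in the opposite direction, put
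$$\mu_\C=\sum_{i,j}[\phi_{ij},\psi_{ij}],\qquad\mu_{\mathbb R}=\sum_{i,j}\big([\phi_{ij},\phi_{ij}^*]+[\psi_{ij},\psi_{ij}^*]\big).$$
Let $\theta$ act by $\alpha_{i,j+1}-\alpha_{ij}$ on $V_{ij}$ for $j<\ell_i$, and by $-\sum_i\alpha_{i\ell_i}$ on $\C^r$. Then $\cH(\beta)$ is the quotient of $\{\mu_\C=0,\ \mu_{\mathbb R}=\theta\}$ by the product of the unitary groups. The $\phi_{ij}$ are injective, $F_{ij}$ is the image of $V_{ij}$, and $\sigma$ changes the sign of $\psi$.

We apply the usual rotation of complex structures, $\phi'=\phi+\psi^*$ and $\psi'=\phi^*-\psi$. The new moment maps are
$$\mu_\C'=\mu_{\mathbb R}-\mu_\C+\mu_\C^*,\qquad\mu_{\mathbb R}'=2(\mu_\C+\mu_\C^*),$$
so the equations become $\mu'_\C=\theta$ and $\mu'_{\mathbb R}=0$. Define
$$u_{ij}=\phi'_{i,j-1}\psi'_{i,j-1}+\alpha_{ij}\in{\rm End}(V_{ij}),\qquad u_i=u_{i\ell_i},$$
with $\phi'_{i0}=0$. By the Kempf--Ness theorem and \cite{CB} (see \cite[Section 2.2]{HLR}), the matrices $u_i$ give a diffeomorphism from $\cH(\beta)$ to the variety $\mathcal Q$ of conjugacy classes of $n$-tuples of diagonalizable matrices with sum zero, eigenvalues $\alpha_{ij}$ and multiplicities $m_{ij}$. All these $n$-tuples are irreducible, by genericity. The involution sends $(\phi',\psi')$ to $(\psi'^*,\phi'^*)$, so it acts on $\mathcal Q$ by $(u_i)\mapsto(u_i^*)$.

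By Schur's lemma, a point of $\mathcal Q$ is fixed exactly when the $u_i$ are self-adjoint for a nondegenerate Hermitian form, and this form is unique up to a real scalar. Hence $\mathcal Q^\sigma$ is the disjoint union of the manifolds ${\rm Pol}_v(\alpha)$, one for each pair $\{v,\bar v\}$.

It remains to match the types. At a point of $Z_v$ there are unitary involutions $g$ of the spaces $V_{ij}$ that commute with $\phi$ and anticommute with $\psi$. The Hermitian form $(g\,\cdot\,,\cdot)$ on $V_{ij}$ has signature $\sum_{k\leq j}(v^+_{ik},v^-_{ik})$, and $\psi'=g\phi'^*g$ is the adjoint of $\phi'$ for these forms. The equation $\mu'_\C=\theta$ gives
$$\psi'_{ij}\phi'_{ij}=u_{ij}-\alpha_{i,j+1},\qquad u_{i,j+1}\phi'_{ij}=\phi'_{ij}u_{ij}.$$
So for $k\leq j$, the map $\phi'_{ij}$ embeds the $\alpha_{ik}$-eigenspace of $u_{ij}$ in that of $u_{i,j+1}$, multiplying the form by $\alpha_{ik}-\alpha_{i,j+1}>0$. The orthogonal complement of its image is $\ker\psi'_{ij}$, on which $u_{i,j+1}$ acts by $\alpha_{i,j+1}$. By induction on $j$, the $\alpha_{ik}$-eigenspace of $u_i$ has signature $(v^+_{ik},v^-_{ik})$. Thus $Z_v$ corresponds to ${\rm Pol}_v(\alpha)$.
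\end{proof}

\section{Examples}\label{sec:ex}

Suppose that all flags are complete, and write $[k]=1+q+\dots+q^{k-1}$. Once the diagrams $\Lambda_1,\dots,\Lambda_s$ in \eqref{eq:P} are fixed, the sum over the types factors over the marked points. If $\Lambda_k$ has size $r_k$ and signature $(r_k^+,r_k^-)$, the contribution to $P_\m$ is
$$\frac{(-1)^{s-1}(q-1)}{2s}\cdot\frac{q^{(n-2)\sum_kr_k^+r_k^--\sum_{k<l}r_kr_l}}{a_{\Lambda_1}\cdots a_{\Lambda_s}}\cdot S^n,$$
where $S$ is the sum belonging to a single point.

For $r=2$ this gives
$$P_\m(q)=q^{n-2}+\frac{2^{n-1}q^{n-2}-(1+q)^{n-1}}{q-1}.$$
The coefficient of $q^{n-3}$ is $2^{n-1}-n$ and the constant term is $1$, in agreement with \cite{BFGM}.

For $r=3$ the contributions are as follows. The second column gives the signature of the largest diagram, up to order, and the rank of the corresponding nilpotent endomorphism.
$$
\renewcommand{\arraystretch}{1.25}
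\begin{array}{c|l|c|l}
s&\text{diagram}&S&\text{total coefficient of }S^n\\ \hline
1&(3,0),\ 0&[2][3]&q^{-3}(q-1)^{-2}([2][3])^{-1}\\
1&(2,1),\ 0&3[2]&q^{2n-5}(q-1)^{-2}[2]^{-1}\\
1&(2,1),\ 1&q+2&2q^{2n-5}(q-1)^{-1}\\
1&(2,1),\ 2&1&q^{2n-5}\\
2&(2,0),\ 0&[2][3]&-2q^{-3}(q-1)^{-2}[2]^{-1}\\
2&(1,1),\ 0&q^2+4q+1&-q^{n-4}(q-1)^{-2}\\
2&(1,1),\ 1&2q+1&-q^{n-4}(q-1)^{-1}\\
2&(1,1),\ 1&q^2+2q&-q^{n-4}(q-1)^{-1}\\
3&(1,0),\ 0&[2][3]&q^{-3}(q-1)^{-2}\\
3&(1,0),\ 0&3q[2]&\frac13q^{-3}(q-1)^{-2}
\end{array}
$$
The last row comes from the two alternating sequences of signs. For $n=3$ the sum is $4q+3$, so $\cH(\beta)^\sigma$ consists of three compact curves and one non-compact curve. For $n\geq4$, expanding at $q=\infty$ shows that the coefficient of $q^\delta=q^{3n-8}$ is $3^n-2n^2-2n-1$. The constant term is $1$, as Theorem~\ref{thm:compact} requires. In both cases there are $3^n-2(n^2+n+1)$ non-compact components.

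\end{document}
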